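# Fully ramified sections, coprime action and Schur indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladisch described the rational group algebra above a fully ramified abelian section of odd order, assuming a coprime fixed point free action, and asked whether this assumption is needed. We show that coprimeness is superfluous, that the assumption cannot be dropped altogether, and that there is a version for sections of even order. We also compare Schur indices in the Glauberman–Isaacs correspondence for arbitrary finite groups. Their ratio or its inverse always divides 4, and it divides 2 unless $E_8(5)$ is involved. For solvable groups, the Brauer classes of corresponding characters differ by a rational quaternion algebra that is computed from character degrees.

## 1. Introduction

Let $G$ be a finite group with normal subgroups $L\le K$ such that $V=K/L$ is abelian, and let $\phi\in\operatorname{Irr}L$ be fully ramified in $K$. For $|V|$ odd and $\phi$ invariant, Isaacs [I1] found a subgroup $H$ with $G=HK$ and $H\cap K=L$, and a bijection between the characters of $G$ and of $H$ above $\phi$. Ladisch [L2] studied this configuration over $\mathbb Q$. Let $f$ be the central primitive idempotent of $\mathbb QL$ belonging to $\phi$, and assume only that $f$ is $G$-invariant. His main theorem is an isomorphism
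$$\mathbb QGf\cong M_n(\mathbb QHf),\qquad n^2=|V|.$$
It requires that $|V|$ is odd and that the configuration is *strongly controlled*: some normal subgroup of $G$ inside $G_\phi$ acts on $V$ coprimely and without nontrivial fixed points. He leaves open whether the second hypothesis is necessary.

Theorem 3.1 weakens both hypotheses. For $|V|$ odd, it suffices that $C_V(G_\phi)=1$, and an example shows that the conclusion can fail without this condition. For $|V|$ even, strong control is needed only on the Sylow 2-subgroup. The isomorphism then holds up to the Hamilton quaternions and a rational cohomology class of order at most 2. The proof, in Section 4, uses the magic crossed representations of [L1] and the involution of [I1]. For even order over $\mathbb C$, see Dade [D1]. For recent work on the rationality of Weil representations, see [Tr].

The application in [L2] is to a group $A$ acting coprimely on a group $N$ of odd order: the Isaacs correspondence $\chi\mapsto\chi^*$ preserves Schur indices. For $|N|$ even, the Glauberman correspondence does not, as the quaternion group shows. The results known to us in that case are Dade's over $\mathbb C$ [D2], and Turull's over $\mathbb Q_p$ when $A$ is a $p$-group [Tu].

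Sections 5–9 treat arbitrary $N$, over $\mathbb Q$. Let $|A|=p$ be an odd prime and $d=\chi(1)/\chi^*(1)$. We show that the $r$-part $d_r$ of $d$ is $\pm1$ modulo $p$ for every prime $r$. For solvable $N$, the Brauer classes satisfy
$$[\chi]=[\chi^*]+\sum_{d_r\equiv-1\ (p)}B_r ,$$
where $B_r$ is the rational quaternion algebra ramified at $r$ and $\infty$. For arbitrary $N$, this formula holds at all places, except possibly above the characteristics of certain sections of Lie type (Theorem 5.1). At those places we prove only that the error has order at most 2, or at most 4 for $E_8$ in characteristic 5. It follows that the Glauberman–Isaacs correspondence always preserves the odd part of the Schur index (Corollary 5.2). The classification of finite simple groups enters only in Section 9.

## 2. Brauer classes and graded units

For $\chi\in\operatorname{Irr}G$ and a field $k\supseteq\mathbb Q(\chi)$, let $[\chi]_k\in\operatorname{Br}(k)$ be the class of the simple component of $kG$ belonging to $\chi$. We omit $k$ when $k=\mathbb Q(\chi)$, and we suppress extensions of scalars. We have $[\chi\times\psi]=[\chi]+[\psi]$ and $[\bar\chi]=-[\chi]$. The Schur index divides the multiplicity of $\chi$ in any character afforded over $k$. Over a finite extension of $\mathbb Q_r$, it is 1 if $r\nmid|G|$, it divides $r-1$ if $r$ is odd, and it divides 2 if $r=2$ [Y].

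**Lemma 2.1.** *Let $\Gamma\to G$ be a homomorphism, and let $\chi\in\operatorname{Irr}G$ and $\eta\in\operatorname{Irr}\Gamma$ have values in $k$. Then $(\chi_\Gamma,\eta)\cdot([\chi]_k-[\eta]_k)=0$.*

*Proof.* The character $\chi\times\bar\eta$ has multiplicity $(\chi_\Gamma,\eta)$ in the permutation character of $G\times\Gamma$ on $G$. ∎

We use Solomon's induction theorem in its local form (see [I2, Chapter 8]). For each prime $\ell$ there are integers $m$ and $a_H$ with
$$m\,1_G=\sum_H a_H(1_H)^G,\qquad \ell\nmid m. \tag{2.1}$$
Here $H$ runs over the subgroups $\langle x\rangle\rtimes D$, with $x$ an $\ell'$-element and $D$ an $\ell$-group.

The following material is from [L2, Sections 2, 3, 9]. Let $L\trianglelefteq G$, let $\phi\in\operatorname{Irr}L$, and let $f\in\mathbb QL$ be its central primitive idempotent. Induction from the stabilizer of $f$ to $G$ is a bijection on irreducible characters above $f$, and it preserves fields of values. By Lemma 2.1 it also preserves Brauer classes.

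If $f$ is $G$-invariant, $\phi$ is called *semi-invariant*. Then $G$ acts on the field $E=Z(\mathbb QLf)\cong\mathbb Q(\phi)$ with kernel $G_\phi$. Suppose that $L\le K\trianglelefteq G$ and $K\le G_\phi$. Put $V=K/L$ and $S=C_{\mathbb QKf}(L)$. Then
$$\mathbb QKf=S\otimes_E\mathbb QLf,\qquad S=\bigoplus_{v\in V}S_v,$$
and each $S_v$ is spanned over $E$ by a unit. These *graded units* form a central extension $\Omega$ of $V$ by $E^*$. An element $x\in K$ acts on $S$ like a graded unit of degree $Lx$.

For abelian $V$, commutators in $\Omega$ define an alternating form on $V$. It is nondegenerate if and only if $\phi$ is fully ramified in $K$. In that case, with $\theta\in\operatorname{Irr}K$ above $\phi$, we call $(G,K,L,\theta,\phi)$ a *semi-invariant character five*. The algebra $S$ is then central simple of degree $n=\sqrt{|V|}$. The $E$-automorphisms of $S$ that fix each $S_v$ form a group $I\cong\operatorname{Hom}(V,E^*)$. By nondegeneracy, the action of $K$ identifies $V$ with $I$.

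## 3. Main theorem

For a normalized cocycle $\alpha\in Z^2(H/L,\mathbb Q^*)$, let $(\mathbb QHf)_\alpha$ be the $H/L$-graded algebra $\mathbb QHf$ with its multiplication twisted by $\alpha$. Let $\mathbb H$ denote the rational Hamilton quaternions.

**Theorem 3.1.** *Let $(G,K,L,\theta,\phi)$ be a semi-invariant character five with $V=K/L$ abelian of order $n^2$. Let $V_2$ be the Sylow 2-subgroup of $V$. Assume:*

1. *$C_V(G_\phi)=1$;*
2. *there is $N\trianglelefteq G$ with $K\le N\le G_\phi$, with $C_{V_2}(N)=1$, and with $|N:C_N(V_2)|$ odd.*

*Then there is $H\le G$ with $G=HK$ and $H\cap K=L$ such that*
$$\mathbb QGf\cong D\otimes_{\mathbb Q}(\mathbb QHf)_\alpha$$
*as $G/K$-graded algebras. Here $D$ is $M_n(\mathbb Q)$ or $M_{n/2}(\mathbb H)$, and $\alpha$ is inflated from a class of order at most 2 in $H^2(G/C_G(V_2),\mathbb Q^*)$.*

*If $|V|$ is odd, then (2) is automatic and $\mathbb QGf\cong M_n(\mathbb QHf)$. Moreover, every element of $H_\phi$ is then $K$-good, that is, it centralizes $S_v$ whenever it fixes $v$.*

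A strongly controlled five of any order satisfies (1) and (2), so this contains the main theorem of [L2]. It also covers, for example, $3^{1+6}\rtimes SL_3(3)$ with $V$ the sum of the natural module and its dual, which is not strongly controlled.

The group $SL_2(3)$, with $K=Q_8$, shows that $\mathbb H$ is needed. The group $GL_2(3)$ shows that $\alpha$ is needed: its faithful characters of degree 2 are irrational, while $H\cong S_3\times C_2$ has only rational characters. The next example completes the answer to Ladisch's question.

**Example 3.2.** *Without (1), the theorem fails for $V\cong C_3\times C_3$.* Let $\langle c\rangle\rtimes\langle t\rangle$ be the nonabelian group of order 21, and put
$$G=K=(\langle c\rangle\rtimes\langle t\rangle)\times\langle x,y\mid x^9=y^3=1,\ x^y=x^4\rangle,\qquad L=\langle c,tx\rangle .$$
Then $L\cong C_7\rtimes C_9$ contains $K'=\langle c,x^3\rangle$, and $K/L\cong C_3\times C_3$. Let $\theta$ be a product of irreducible characters of degree 3 of the two direct factors. Both factors have Schur index 1, and so does $\theta$. Restricting to $K'$ shows that $\theta_L=3\phi$, with $\phi\in\operatorname{Irr}L$ faithful of degree 3. Thus $\phi$ is fully ramified in $K$. But $\phi$ has Schur index 3, because $L$ is the noncyclic subgroup of order 63 of a division ring [A]. Hence $\mathbb QKf\not\cong M_3(\mathbb QLf)$.

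## 4. Proof of main theorem

The first lemma is a slight extension of the method of magic crossed representations [L1, Section 6].

**Lemma 4.1.** *Let $G=HK$ and $H\cap K=L$. Let $e\in S$ be an $H$-invariant idempotent with $eSe=T\otimes_{\mathbb Q}E$, where $T$ is central simple over $\mathbb Q$ of degree $n/m$ for an integer $m$. For $h\in H$, let $\hat h$ be the automorphism of $eSe$ that is trivial on $T$ and agrees with $h$ on $E$. Suppose that $\sigma\colon H/L\to(eSe)^*$ satisfies $\sigma(1)=e$ and*
$$s^h=s^{\hat h\sigma(h)}\quad(s\in eSe),\qquad \sigma(hh')=\alpha(h,h')\,\sigma(h)^{\hat h'}\sigma(h'),$$
*with $\alpha(h,h')\in\mathbb Q^*$. Then $\mathbb QGf\cong M_m(T)\otimes(\mathbb QHf)_\alpha$ as graded algebras.*

*Proof.* The simple algebra $S$ contains $m\times m$ matrix units with $e_{11}=e$. So $\mathbb QGf\cong M_m(e\mathbb QGe)$. The element $\kappa(h)=h\sigma(h)^{-1}$ acts on $eSe$ as $\hat h$. Hence it centralizes $T$, and
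$$\kappa(h)\kappa(h')=hh'\bigl(\sigma(h)^{\hat h'}\sigma(h')\bigr)^{-1}=\alpha(h,h')\kappa(hh').$$
On $L$, the map $\kappa$ is multiplication by $e$. Thus $\kappa$ is a graded embedding of $(\mathbb QHf)_\alpha$ into the centralizer of $T$ in $e\mathbb QGe$. It is onto by dimensions. ∎

**Proposition 4.2.** *Theorem 3.1 holds if $|V|$ is odd.*

*Proof.* Let $\bar E$ be an algebraic closure of $E$ and $\bar S=S\otimes_E\bar E$. Let $\mathcal T$ be the set of $\bar E$-automorphisms of $\bar S$ that map each $\bar S_v$ to $\bar S_{v^{-1}}$. A twisted group algebra of $V$ over $\bar E$ is determined by its commutator form, and inversion preserves that form. So $\mathcal T$ is nonempty, and it is a coset of $I$. Each $\tau\in\mathcal T$ inverts $I$, which has odd order. Hence $\tau^2=1$, and $I$ acts regularly on $\mathcal T$ by conjugation.

The groups $G_\phi$ and $\operatorname{Gal}(\bar E/E)$ act on $\mathcal T$, and these actions commute. Fix $\tau\in\mathcal T$, and let $G_\tau$ be its stabilizer in $G_\phi$, so that $G_\phi=KG_\tau$. For a Galois automorphism $\gamma$, write $\tau^\gamma=\tau^v$ with $v\in V$. Since $G_\tau$ fixes $\tau^\gamma$, it centralizes $v$. Then $v\in C_V(G_\phi)=1$.

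Thus $\tau$, and with it every element of $\mathcal T$, is defined over $E$. Now all of $G$ acts on $\mathcal T$, and the stabilizer $H$ of $\tau$ satisfies $G=HK$ and $H\cap K=L$.

Let $t\in S^*$ induce $\tau$. The trace of $\tau$ on $S$ is 1, because only $S_1$ is mapped to itself. So $\operatorname{tr}(t)\operatorname{tr}(t^{-1})=1$ for the reduced trace, and there is a unique choice of $t$ with $\operatorname{tr}t=1$. This $t$ is $H$-invariant. As $t^2$ is a scalar and $\operatorname{tr}t^{-1}=1$, we have $t^2=1$.

The idempotents $(1\pm t)/2$ have the coprime ranks $(n\pm1)/2$. Therefore $S\cong M_n(E)$, and we may assume that $t$ is diagonal. Put $T=M_n(\mathbb Q)$. For a unit $s$ commuting with $t$, let $\nu(s)$ be its determinant on the $+1$-eigenspace of $t$ divided by its determinant on the $-1$-eigenspace. (This quotient is used over $\mathbb C$ in [L2, Section 7].) Then $\nu$ is multiplicative, $\nu(s^{\hat h})=\nu(s)^h$, and $\nu(cs)=c\,\nu(s)$ for $c\in E^*$.

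By the Skolem–Noether theorem, $h$ acts as $\hat h\sigma(h)$ for a unit $\sigma(h)$, unique up to a scalar. This unit commutes with $t$, and we normalize it by $\nu(\sigma(h))=1$. Uniqueness gives $\sigma(hh')=\sigma(h)^{\hat h'}\sigma(h')$. Lemma 4.1 applies with $e=1$ and $\alpha=1$.

Finally, suppose that $h\in H_\phi$ acts on $S_v$ by a scalar $c$. It acts by the same scalar on $S_v^\tau=S_{v^{-1}}$, so $c^2=1$. Since also $c^{|V|}=1$, we get $c=1$. ∎

**Proposition 4.3.** *Theorem 3.1 holds if $V$ is a 2-group.*

*Proof.* The image of $N$ in $\operatorname{Aut}S$ is an extension of $I$ by a group of odd order. Let $R$ be a complement of $I$ in it, and let $H$ be the group of elements of $G$ that normalize $R$. The Frattini argument and $C_I(R)=1$ give $G=HK$ and $H\cap K=L$.

We use the following observation twice. Let $B$ be an abelian $H$-group, and let $B_0$ be an invariant subgroup centralized by $R$, such that $B/B_0$ is an invariant section of $V$. *Then $B_0$ has an $H$-invariant complement in $B$.* Indeed, $b\mapsto\prod_{x\in R}b^x$ and $b\mapsto b^{|V|}$ are equivariant homomorphisms into $B_0$. On $B_0$ they are power maps with coprime exponents, so a suitable combination is a retraction.

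Let $U\le V$ be maximal among the $H$-invariant totally isotropic subgroups. Its preimage in $\Omega$ is abelian, and so has the form $E^*\times Y$ with $Y$ invariant. Put $e=|Y|^{-1}\sum_{y\in Y}y$. A graded unit $s$ commutes with $e$ if its degree lies in $U^\perp$, and otherwise $ese=0$. So $eSe$ is a twisted group algebra of $W=U^\perp/U$, with nondegenerate form.

If $W$ had exponent $2^j\ge4$, then $W^{2^{j-1}}$ would be totally isotropic, against the choice of $U$. Hence $W$ is elementary abelian, and the graded units of $eSe$ form an abelian group modulo $\{\pm1\}$. The observation yields an $H$-invariant group $P$ of graded units that covers $W$ and satisfies $P\cap E^*=\{\pm1\}$. This group is extraspecial or of order 2. Its $\mathbb Q$-span $T$ is therefore a matrix ring over $\mathbb Q$ or $\mathbb H$, and $eSe=T\otimes E$.

An element of $C_H(V)$ induces an inner automorphism of $P$ that commutes with $R$. Since $C_W(R)=1$, this automorphism is trivial. So we can choose $\sigma(h)\in T^*$ inducing $h$ on $T$ and depending only on the image of $h$ in $H/C_H(V)\cong G/C_G(V)$. Lemma 4.1 applies with a cocycle $\alpha$ of this quotient.

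Let $*$ be the anti-automorphism of $T$ that inverts the elements of $P$. It commutes with $H$, so $\sigma(h)^*\sigma(h)\in\mathbb Q^*$. Up to inversion, $\alpha^2$ is the coboundary of this function. ∎

*Proof of Theorem 3.1.* Write $V_2=K_2/L$. The form on $V_2$ is nondegenerate, so $\phi$ is fully ramified in $K_2$, under a character $\theta_2$. This character has the same idempotent and the same inertia group as $\phi$. Proposition 4.2, applied to $(G,K,K_2,\theta,\theta_2)$, gives a subgroup $G_1$ with $G=G_1K$ and $G_1\cap K=K_2$, such that $\mathbb QGf$ is a matrix ring over $\mathbb QG_1f$. Since $K$ centralizes $V_2$, Proposition 4.3 applies to $(G_1,K_2,L,\theta_2,\phi)$ and $N\cap G_1$. ∎

## 5. Glauberman correspondence and Schur indices

Except in Corollary 5.2, $A=\langle a\rangle$ has odd prime order $p$ and acts on a $p'$-group $N$. Put $C=C_N(A)$. For $\chi\in\operatorname{Irr}_A(N)$ with Glauberman correspondent $\chi^*\in\operatorname{Irr}C$, set
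$$\delta(\chi)=[\chi]-[\chi^*]\in\operatorname{Br}(\mathbb Q(\chi)),\qquad d(\chi)=\chi(1)/\chi^*(1).$$

Let $B_r\in\operatorname{Br}(\mathbb Q)$ be the quaternion class ramified exactly at $r$ and $\infty$. If $d$ is a positive rational number all of whose prime parts $d_r$ are $\pm1$ modulo $p$, put
$$\beta(d)=\sum_{d_r\equiv-1\ (p)}B_r .$$
Then $\beta(dd')=\beta(d)+\beta(d')$, and $\beta(d)$ is ramified at $\infty$ if and only if $d\equiv-1 \pmod p$.

Call a prime $s$ *critical* if some section of $[N,A]$ is a simple group of Lie type in characteristic $s$ that has a field automorphism of order $p$. A Brauer class *vanishes at $r$* if its invariants at all places above $r$ are zero.

**Theorem 5.1.** *Let $\chi\in\operatorname{Irr}_A(N)$.*

1. *We have $d(\chi)_r\equiv\pm1\pmod p$ for every prime $r$.*
2. *The class $\delta(\chi)-\beta(d(\chi))$ vanishes at $\infty$ and at every prime that is not critical. In particular, if $[N,A]$ is solvable, then $[\chi]=[\chi^*]+\beta(d(\chi))$.*
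3. *We have $4\delta(\chi)=0$. Moreover $2\delta(\chi)=0$, unless $E_8(5^p)$ is a section of $[N,A]$.*

For $N=Q_8$ and $p=3$, we obtain $\delta=B_2$. Odd primes contribute too. Let $\mathbb F_{25}^*=C_8\times A$ act on the extraspecial group $5^{1+2}$ of exponent 5, and take $N=5^{1+2}\rtimes C_8$. Its rational characters of degree 20 have $d=5$ and $\delta=B_5$. We do not know whether $\delta(\chi)=\beta(d(\chi))$ holds in general.

**Corollary 5.2.** *Let any finite group $A$ act coprimely on a finite group $N$, and let $\chi^*$ be the Glauberman–Isaacs correspondent of $\chi\in\operatorname{Irr}_A(N)$. Over every field of characteristic zero, the Schur indices of $\chi$ and $\chi^*$ differ by a factor 1, 2 or 4. The factor 4 does not occur if $E_8(5)$ is not a section of $N$.*

*Proof.* If $|N|$ is odd, the indices are equal [L2]. Otherwise $|A|$ is odd, so $A$ is solvable, and the correspondence is a composite of correspondences for groups of odd prime order. By Theorem 5.1(3), $[\chi]-[\chi^*]$ has order dividing 4, or 2, respectively. Over the number field $\mathbb Q(\chi)$, this order equals the index of the class. The index of a sum of Brauer classes divides the product of their indices, and the result follows. ∎

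Theorem 5.1 is proved in Section 9. We recall some standard facts from [I2, Chapter 13].

**(G1)** The character $\chi$ has a unique extension $\hat\chi$ to $NA$ with values in $\mathbb Q(\chi)$. There is a sign $\epsilon$ with $\hat\chi(cb)=\epsilon\chi^*(c)$ for $c\in C$ and $1\ne b\in A$. Also $\chi_C\equiv\epsilon\chi^*$ modulo $p\,\mathbb Z[\operatorname{Irr}C]$, so $d(\chi)\equiv\epsilon\pmod p$. The correspondence commutes with Galois automorphisms and with automorphisms centralizing $A$.

**(G2)** Let $C\le N_1\le N$ with $N_1$ invariant under $A$. Then $\chi_{N_1}$ has exactly one $A$-invariant constituent $\chi_1$ of multiplicity prime to $p$, and $\chi_1^*=\chi^*$. (Restrict further to $C$ and use (G1).) We call $\chi_1$ the *correspondent of $\chi$ in $N_1$*.

**(G3)** If $\chi=\eta^N$ with $\eta\in\operatorname{Irr}_A(T)$ for an $A$-invariant subgroup $T$, then $\chi^*=(\eta^*)^C$ [IN].

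**(G4)** We have $N=[N,A]C$, and $|N|_r\equiv|C|_r\pmod p$ for all primes $r$. The restriction of $\chi$ to an $A$-invariant normal subgroup has an $A$-invariant constituent.

**Lemma 5.3.** *Let $[N,A]\le K\trianglelefteq N$, and write $\chi_K=e\sum_i\theta_i$ with distinct irreducible $\theta_i$. Then the $\theta_i$ are $A$-invariant, and $(\chi^*)_{C\cap K}=e\sum_i\theta_i^*$.*

*Proof.* One $\theta_i$ is invariant, and the others are its $C$-conjugates. By Clifford's theorem for $KA\trianglelefteq NA$, we have $\hat\chi_{KA}=e\sum_i\hat\theta_i\lambda$ for some $\lambda\in\operatorname{Irr}A$. As $\hat\chi$ and the $\hat\theta_i$ are $p$-rational, $\lambda=1$. Now evaluate on $(C\cap K)a$. ∎

## 6. Local invariants

By (G1), there is an integer $j$ such that, for $\lambda\in\operatorname{Irr}A$,
$$(\hat\chi_{C\times A},\chi^*\times\lambda)=\begin{cases}j+\epsilon&\text{if }\lambda=1,\\ j&\text{otherwise.}\end{cases}\tag{6.1}$$

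**Lemma 6.1.** *The class $\delta(\chi)$ vanishes at $p$ and at all primes $r\equiv1\pmod p$. At a real place, it is nonzero if and only if $d(\chi)\equiv-1\pmod p$.*

*Proof.* At $p$, both classes vanish. By (6.1) and Lemma 2.1, $\delta(\chi)$ is split by adjoining a primitive $p$-th root of unity. Such a root lies in $\mathbb Q_r$ if $r\equiv1\pmod p$. For the Frobenius–Schur indicator $\nu$, counting $A$-orbits gives
$$|N|\,\nu(\chi)=\sum_{x\in N}\chi(x^2)\equiv\sum_{c\in C}\chi(c^2)\equiv\epsilon\,|C|\,\nu(\chi^*)\pmod p .$$
As $|N|\equiv|C|\not\equiv0 \pmod p$ and $p$ is odd, $\nu(\chi)=\epsilon\,\nu(\chi^*)$. ∎

The next result is related to Watanabe's correspondence of blocks [W]. To our knowledge, modules like the $M_\lambda$ below were first used by Okuyama in that setting.

**Proposition 6.2.** *The number $z=|N:C|/d(\chi)$ is an integer, and $\delta(\chi)$ vanishes at every prime $r\nmid z$.*

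*Proof.* Put $G=NA$. The central character of $\hat\chi\lambda$ takes the value $\epsilon z\lambda(a)$ on the class sum of $a$. Hence $z$ is an integer. We may assume that $r\ne p$. Then the $p$ characters $\hat\chi\lambda$ lie in distinct $r$-blocks.

Let $k$ be a completion of $\mathbb Q(\chi)$ above $r$. Let $\mathcal O\subseteq\mathcal O'$ be the valuation rings of $k$ and of its unramified extension $k(\zeta_p)$. The block idempotent $b$ of $\hat\chi$ is fixed by every Galois automorphism fixing $\chi$, so $b\in\mathcal OG$. Let $e_\lambda\in\mathcal O'A$ be the idempotent of $\lambda$, and put
$$M_\lambda=b\,\mathcal O'G\,e_\lambda .$$
Under left and right multiplication, this is an $r$-permutation module for $N\times C$. Since $\hat\chi$ is the only character in $b$ above $\chi$, the multiplicity of $\chi\times\overline{\chi^*}$ in $M_\lambda$ is given by (6.1).

We claim that the $M_\lambda$ with $\lambda\ne1$ are isomorphic. An $r$-permutation module is determined by the Brauer characters of its Brauer quotients at $r$-subgroups, viewed as modules for the normalizers [B, §5.5]. An $r$-subgroup of $N\times C$ with a fixed point on $G$ is conjugate to the diagonal copy of some $D\le C$. Let $b_D$ be the central idempotent of $\mathcal O'C_G(D)$ that lifts $\operatorname{Br}_D(b)$. The Brauer quotient of $M_\lambda$ at $D$ is the reduction of $b_D\,\mathcal O'C_G(D)\,e_\lambda$. Let $\tau_\lambda$ be the ordinary character of this lattice.

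Let $\gamma\colon\zeta\mapsto\zeta^t$ be an automorphism of $\mathbb Q(\zeta_{|G|})$ that fixes $\zeta_{|N|}$. On a central idempotent of the group algebra of a subgroup of $G$, it acts by $\sum c_gg\mapsto\sum c_{g^t}g$. Since $b^\gamma=b$, the coefficients of $b$ are invariant under $g\mapsto g^t$. The same then holds for $\operatorname{Br}_D(b)$. So $b_D^\gamma$ and $b_D$ have the same reduction, and hence are equal. It follows that $\tau_\lambda^\gamma=\tau_{\lambda^\gamma}$. But $\tau_\lambda$ is a character of a subgroup of $N\times C$, so it is fixed by $\gamma$. These automorphisms $\gamma$ permute the nontrivial $\lambda$ transitively, which proves the claim.

Thus the lattice $M'=b\,\mathcal OG(1-e_1)$ becomes $M_\lambda^{\,p-1}$ over $\mathcal O'$. The endomorphism ring of an indecomposable $\mathcal O[N\times C]$-lattice is a finite field modulo its radical. Such a lattice therefore becomes multiplicity free over $\mathcal O'$, and nonisomorphic ones acquire no common summand. By the Krull–Schmidt theorem, $M'\cong M_0^{\,p-1}$ for some $\mathcal O[N\times C]$-lattice $M_0$.

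Now $\chi\times\overline{\chi^*}$ has multiplicity $j$ in $M_0$ and multiplicity $j+\epsilon$ in $b\,\mathcal OGe_1$. So its Schur index over $k$ is 1. ∎

## 7. Reduction to chief factors

A *triple* $(P,X,\vartheta)$ consists of a $p'$-group $P$ on which $A$ acts, a $p'$-group $X$ of automorphisms of $P$ commuting with $A$, and a character $\vartheta\in\operatorname{Irr}_A(P)$. We attach a Brauer class to it. Compare [L3], where such differences are treated in Turull's Brauer–Clifford group.

Put $P_0=C_P(A)$ and $N_X=(P\times P_0)\rtimes X$, with $A$ acting through the first factor. The fixed point group $(P_0\times P_0)\rtimes X$ acts on $\bar{\mathbb Q}P_0$, by left and right multiplication and by automorphisms. The minimal ideals belonging to the $X$-conjugates of $\vartheta^*$ together afford an irreducible character $\Xi$.

The field of values $k_X$ of $\Xi$ is the fixed field of the Galois automorphisms that send $\vartheta$ to an $X$-conjugate. By construction, $\Xi$ is afforded over $k_X$. Define $\Theta\in\operatorname{Irr}_A(N_X)$ by $\Theta^*=\Xi$, and put
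$$\Delta(P,X,\vartheta)=[\Theta]=\delta(\Theta)\in\operatorname{Br}(k_X).$$
By Lemma 5.3,
$$\Theta_{P\times P_0}=\sum_{\vartheta'\in\vartheta^X}\vartheta'\times\overline{\vartheta'^*}.\tag{7.1}$$
In particular $d(\Theta)=d(\vartheta)$. The fixed point group has index $|P:P_0|$ in $N_X$.

**Proposition 7.1.** *Let $A$ act on a $p'$-group $P\rtimes J$, normalizing $P$ and $J$, such that $[J,A]$ centralizes $P$. Let $\chi\in\operatorname{Irr}_A(P\rtimes J)$, and let $\chi_1$ be its correspondent in $P_0\rtimes J$. Let $(P,X,\vartheta)$ be a triple such that $X$ contains the image of $J$ and $\vartheta^*$ lies under $\chi_1$. Then $k_X\subseteq\mathbb Q(\chi)$, and*
$$[\chi]-[\chi_1]=\Delta(P,X,\vartheta),\qquad \chi(1)/\chi_1(1)=d(\vartheta).$$

*Proof.* A Galois automorphism fixing $\chi$ fixes $\chi_1$, and so sends $\vartheta^*$ to a $J$-conjugate. Hence $k_X\subseteq\mathbb Q(\chi)$.

Let $W$ afford $\Theta$, and let $U$ afford $\chi_1$. The group $\Gamma=(P\times P_0)\rtimes J$ acts on $W$ through $N_X$, and on $U$ through $\Gamma/P$. The fixed space $U'$ of $1\times P_0$ in $W\otimes U$ is an $A$-invariant module for $P\rtimes J$.

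By (7.1), the $\vartheta'$-isotypic part of $U'$ is the tensor product of a module affording $\vartheta'$ with $\operatorname{Hom}_{P_0}(\vartheta'^*,U)$. By Clifford theory for $U$, the nonzero parts are permuted transitively by $J$. Moreover, each of these Hom-spaces is an irreducible projective representation of its stabilizer. So $U'$ is irreducible, of dimension $d(\vartheta)\chi_1(1)$.

The construction of $U'$ is additive in $W$. Applied to $\Xi$ in place of $\Theta$, it gives $\bar{\mathbb Q}P_0\otimes_{P_0}U\cong U$. The restriction of $\Theta$ is congruent to $\pm\Xi$ modulo $p$. Hence the character of $U'$ on $P_0\rtimes J$ is congruent to $\pm\chi_1$. By (G2), $U'$ affords $\chi$.

The inflation of $\chi$ to $\Gamma$ thus occurs exactly once in the pullback of $\Theta\times\chi_1$. Lemma 2.1 gives $[\chi]=[\Theta]+[\chi_1]$. ∎

Let $Y\le X$. Applying the proposition to $N_Y=P\rtimes(P_0\rtimes Y)$ shows that
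$$\Delta(P,Y,\vartheta)\ \text{ is the image of }\ \Delta(P,X,\vartheta)\ \text{ in }\operatorname{Br}(k_Y).\tag{7.2}$$

We distinguish three types of triples.

* **Type I.** $P$ is extraspecial and $P_0=Z(P)$.
* **Type II.** $P=Q^p$, where $A$ permutes the factors cyclically and $X$ normalizes each factor.
* **Type III.** $P$ is a direct product of copies of the universal covering group of a nonabelian simple group, and $A$ normalizes each copy and acts nontrivially on it.

The use of commutator subgroups of $\Omega$ in the next proof follows [L2, Section 13], where the idea is attributed to Turull.

**Proposition 7.2.** *Let $M\trianglelefteq N$ be $A$-invariant, and let $\chi_{(M)}$ be the correspondent of $\chi$ in $MC$. There are triples $(P_i,X_i,\vartheta_i)$ of types I–III, with $k_{X_i}\subseteq\mathbb Q(\chi)$, such that*
$$[\chi]-[\chi_{(M)}]=\sum_i\Delta(P_i,X_i,\vartheta_i),\qquad \Bigl(\frac{\chi(1)}{\chi_{(M)}(1)}\Bigr)_r\equiv\prod_i d(\vartheta_i)_r\pmod p$$
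*for all primes $r$. Each $P_i/Z(P_i)$ is a section of $[N,A]M/M$, and it is nonsolvable for types II and III.*

*Proof.* We use induction on $|N:M|$. Put $K=[N,A]M$. If $K=M$, there is nothing to prove. Otherwise, choose $L\ge M$ such that $K/L$ is a chief factor of $NA$. If $L>M$, apply induction to $(N,L)$ and to $(LC,M)$. So assume that $L=M$. Note that $[K/L,A]=K/L$.

Choose $\phi\in\operatorname{Irr}_A(L)$ under $\chi$, with rational idempotent $f$. Let $T$ be the stabilizer of $f$ in $N$.

Suppose first that $T<N$. Write $\chi=\eta^N$ with $\eta\in\operatorname{Irr}_A(T)$ above $f$. The correspondent $\eta_{(L)}$ lies above $f$, so it induces irreducibly to $LC$. By (G3), the induced character is $\chi_{(L)}$. Both inductions preserve fields of values and Brauer classes. By (G4), the $r$-parts of the two indices are congruent modulo $p$. So induction, applied to $(T,L)$, gives the result.

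Now let $T=N$. The group $NA$ acts on $E$ through an abelian group, and $A$ acts trivially. Hence $K\le N_\phi$, and the group $\Omega$ of Section 2 is defined. We construct a finite $p'$-group $P$ with an action of $NA/L$ and an equivariant map $P\to\Omega$ that covers $K/L$.

If $K/L$ is abelian, then $A$ has no nontrivial fixed points on it. The map $u\mapsto[u,a]$ is an endomorphism of $\Omega/\Omega'$, and its image is a complement to $E^*/\Omega'$. Let $P\le\Omega$ be the preimage of this complement. The commutator form on the chief factor $K/L$ is zero or nondegenerate. In the first case $P\cong K/L$ and $P_0=1$. In the second case $P$ is of type I.

If $K/L$ is nonabelian, let $P$ be its universal covering group. The orbits of $N$ on the simple factors are permuted transitively by $A$. If there are $p$ orbits, we are in type II. Otherwise, the number of factors is prime to $p$, so $A$ normalizes one of them. Since $C$ is transitive on the factors, we are in type III.

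Put $J=LC$. The map $P\to\Omega$ and the inclusion of $J$ define an $A$-equivariant homomorphism $\mathbb Q[P\rtimes J]\to\mathbb QNf$. It is onto. It maps $\mathbb Q[P_0\rtimes J]$ onto $\mathbb QJf$, because the degrees of elements of $P_0$ lie in $C_{K/L}(A)\le J/L$.

Therefore $\chi$ and $\chi_{(L)}$ pull back to irreducible characters of $P\rtimes J$ and $P_0\rtimes J$. Degrees, fields, Brauer classes and the multiplicity of one in the other are unchanged. By (G2), the pullbacks correspond. Apply Proposition 7.1, with $X$ the image of $J$. If $P$ is abelian, then $\vartheta=1$ and the term may be omitted. ∎

## 8. Extraspecial groups and permuted factors

**Proposition 8.1.** *For a triple of type I, $d(\vartheta)$ is a prime power congruent to $\pm1$ modulo $p$, and $\Delta(P,X,\vartheta)=\beta(d(\vartheta))$.*

*Proof.* Let $|P|=s^{1+2m}$. We may assume that $\vartheta\ne1$. Then $\vartheta^*$ is a faithful character of $Z(P)$, and $d(\vartheta)=s^m\equiv\pm1\pmod p$ by (G1). Proposition 6.2, applied to $\Theta$, shows that $\Delta$ vanishes at all primes other than $s$. Lemma 6.1 determines $\Delta$ at the real places. If $s\equiv1\pmod p$, the same lemma shows that $\Delta=0=\beta(s^m)$.

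Otherwise, we claim that $X$ can be enlarged so that $k_X=\mathbb Q$. By (7.2) and Hasse's reciprocity law, this will finish the proof. For $s=2$ there is nothing to do, so let $s$ be odd.

Put $V=P/Z(P)$. The $s$-th power map $V\to Z(P)$ is an $A$-invariant homomorphism, so it is trivial. Hence $\operatorname{Aut}P/\operatorname{Inn}P$ is the group $GSp(V)$ of symplectic similitudes. Since $C_V(A)=1$, coprime action gives $C_{\operatorname{Aut}P}(a)\cong C_{GSp(V)}(a)$.

The algebra $\mathbb F_s[a]\subseteq\operatorname{End}V$ is a product of finite fields. The adjoint involution $y\mapsto\bar y$ inverts $a$, and $a-a^{-1}$ is a unit. So the norm $y\mapsto y\bar y$ maps the units onto the units of the fixed ring. Choose $y\in\mathbb F_s[a]$ such that $y\bar y$ generates $\mathbb F_s^*$. As $p\nmid s-1$, we may replace $y$ by its $p'$-part.

This $y$ is central in $C_{GSp(V)}(a)$, and it permutes the faithful characters of $Z(P)$ transitively. So $\langle X,y\rangle$ is a $p'$-group with the required property. ∎

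Together with Proposition 7.2, this gives the solvable case in a relative form.

**Corollary 8.2.** *If $[N,A]M/M$ is solvable, then $[\chi]-[\chi_{(M)}]=\beta\bigl(\chi(1)/\chi_{(M)}(1)\bigr)$.*

**Proposition 8.3.** *For a triple of type II, every prime part of $d(\vartheta)$ is 1 modulo $p$, and $\Delta(P,X,\vartheta)=0$.*

*Proof.* We have $P_0\cong Q$, and $X$ acts diagonally. Write $\vartheta=\theta^{\times p}$, the outer product of $p$ copies of $\theta\in\operatorname{Irr}Q$. Put $\theta^{(p)}(x)=\theta(x^p)$. This is a Galois conjugate of $\theta$, and $\theta^p\equiv\theta^{(p)}$ modulo $p$. Hence $\vartheta^*=\theta^{(p)}$ and $d(\vartheta)=\theta(1)^{p-1}$.

By (7.2), we may assume that $X$ contains $\operatorname{Inn}Q$. Fix a prime $\ell$. Let $k$ be the fixed field of a Sylow $\ell$-subgroup of $\operatorname{Gal}(k_X(\zeta_{|Q||X|})/k_X)$. It suffices to show that $\Delta$ has order prime to $\ell$ over $k$.

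Let $B$ be the sum of the minimal ideals of $\bar{\mathbb Q}Q$ belonging to the $X$-conjugates of $\theta$. Then $\dim B^X=1$. By (2.1), there is a solvable $H\le X$ with $\ell\nmid\dim B^H$.

View $B$ as a module for $\Gamma=Q\rtimes H$, with $Q$ acting by left multiplication. It is defined over $k$, and its endomorphism ring has dimension $\dim B^H$. So the sum of the squares of the multiplicities of its constituents is prime to $\ell$. The Galois group over $k$ acts on these constituents through an $\ell$-group. Hence some constituent $\omega$ has values in $k$ and multiplicity prime to $\ell$.

Thus $[\omega]_k$ has order prime to $\ell$. So does $[\omega^{(p)}]_k$, because $k$ is normal over $\mathbb Q$. Let $A$ permute the factors of $\Gamma^p$, and put $\chi=\omega^{\times p}$. Then $\chi^*=\omega^{(p)}$, and $\delta(\chi)$ has order prime to $\ell$ over $k$.

Take $M=Q^p$, so that $\chi_{(M)}\in\operatorname{Irr}(P\rtimes H)$. Proposition 7.1 gives $[\chi_{(M)}]-[\chi^*]=\Delta$ and
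$$\chi(1)/\chi_{(M)}(1)=(\omega(1)/\theta(1))^{p-1}.$$
As $\Gamma^p/M$ is solvable, Corollary 8.2 yields $[\chi]=[\chi_{(M)}]$. Hence $\Delta=\delta(\chi)$ over $k$. ∎

## 9. Groups of Lie type

In the next two lemmas, $\mathbf G$ is a simply connected semisimple group in characteristic $s\ge5$, with no factor $E_8$ if $s=5$. Thus $s$ is a good prime. The endomorphism $F$ is a Frobenius map on each simple factor, and $\Gamma=\mathbf G^F$. Cocharacters have been used for rationality questions in a similar way before; see for instance [TZ].

We need the Dynkin–Kostant theory in good characteristic ([P], [J, §5]; for unipotent elements see [Lu, §1.1] and [Ta]). Let $\mathbf M$ be connected reductive in good characteristic. A cocharacter $\lambda$ defines a parabolic subgroup, and subgroups $\mathbf U_i$ generated by the root subgroups of weight at least $i$. For a unipotent element $u\in\mathbf M$, consider the cocharacters that belong to a weighted Dynkin diagram and for which $u$ lies in the dense orbit of the parabolic subgroup on $\mathbf U_2$. *They form a single $\mathbf U_1$-orbit, and $C_{\mathbf U_1}(u)$ is connected of dimension $\dim\mathbf U_1/\mathbf U_3$.* Orbits of unipotent groups on affine varieties are closed, so the $\mathbf U_1$-class of $u$ is $u\mathbf U_3$.

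**Lemma 9.1.** *Let $x\in\Gamma$ have semisimple part $x'$ and unipotent part $u\ne1$. Let $\ell\ne s$ be a prime, and let $D$ be an $\ell$-group acting on $\Gamma$ and normalizing $\langle x\rangle$. Then there is $y\in C_\Gamma(x')$, fixed by $D$, such that $y^{s-1}=1$ and $y$ induces an automorphism of order $(s-1)/2$ on $\langle u\rangle$.*

*Proof.* The group $\mathbf M=C_{\mathbf G}(x')$ is connected reductive, and $s$ is good for it. Choose $\lambda$ for $u$ as above.

On $\mathbf U_2/\mathbf U_3$, the element $\lambda(t)$ acts as the scalar $t^2$. So for $s\nmid i$, the power $u^i$ is conjugate to $u$ under $\lambda(\sqrt i)\mathbf U_1$. The orbit of $\lambda$ therefore depends only on $\langle u\rangle$.

Let $t$ generate $\mathbb F_s^*$. Choose an integer $j\equiv t^2\pmod s$ of multiplicative order $(s-1)/2$ modulo the order of $u$. Then
$$\mathbf J=\{g\in\lambda(t)\mathbf U_1\mid gug^{-1}=u^j\}$$
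is nonempty, so it is a coset of $C_{\mathbf U_1}(u)$. It depends only on $\mathbf M$ and $\langle u\rangle$.

Each automorphism of $\Gamma$ extends to an automorphism of the abstract group $\mathbf G$ that commutes with $F$. On each simple factor, this extension is an algebraic isomorphism onto a simple factor, followed by a field automorphism [GLS, §2.5]. Such maps, and $F$ itself, respect the description of $\lambda$ above. Since field automorphisms fix $t$, the set $\mathbf J$ is stable under $F$, and $\mathbf J^F$ is stable under $D$.

By the Lang–Steinberg theorem, $\mathbf J^F$ is a coset of an $s$-group. So $D$ fixes some $g\in\mathbf J^F$. Let $y$ be the $s'$-part of $g$. ∎

**Lemma 9.2.** *Let $\Gamma$ be a normal subgroup of $\ell$-power index in a finite group $G$, where $\ell\ne s$. Let $k$ be a finite extension of $\mathbb Q_s$ containing $\sqrt{s^*}$, where $s^*=(-1)^{(s-1)/2}s$. Then every $k$-valued $\psi\in\operatorname{Irr}G$ has Schur index prime to $\ell$ over $k$.*

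*Proof.* By (2.1), it suffices to show that $\psi_H$ is afforded over $k$ for each subgroup $H=\langle x\rangle\rtimes D$ occurring there. Here $x\in\Gamma$. This is clear if $s\nmid|H|$. Otherwise, take $u$ and $y$ as in Lemma 9.1, and put $R=\langle u\rangle$. Then
$$\tilde H=\langle H,y\rangle=R\rtimes D_0,$$
where $D_0$ is an $s'$-group and $y\in Z(D_0)$. We show that every $\eta\in\operatorname{Irr}\tilde H$ has Schur index 1 over $k$. Then $\psi_{\tilde H}$, and hence $\psi_H$, is afforded over $k$.

We may assume that $R\not\le\ker\eta$. Put $D_1=C_{D_0}(R)$. Every nontrivial character of $R$ has inertia group $R\times D_1$. So $\eta$ is induced from a character $\eta_0$ of the subgroup $H_1=RD_1\langle y\rangle$, which has index at most 2.

A Galois automorphism over $k$ raises $s$-power roots of unity to a power that is a square modulo $s$. It therefore preserves the $H_1$-orbits on $\operatorname{Irr}R$. Hence $k(\eta_0)=k(\eta)$, and $[\eta_0]=[\eta]$ over this field.

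The group $H_1$ is a quotient of $(R\rtimes\langle y\rangle)\times D_1$, so $\eta_0$ inflates to a product $\eta_1\times\eta_2$. The character $\eta_2$ has Schur index 1, as $s\nmid|D_1|$. The restriction of $\eta_1$ to $\langle y\rangle$ is multiplicity free, and its constituents have values in $\mathbb Q_s$ because $y^{s-1}=1$. By Lemma 2.1, $\eta_1$ has Schur index 1 as well. ∎

Now consider a triple of type III, with simple group $\Sigma$. By the classification of finite simple groups, $\Sigma$ is of Lie type, in characteristic $s$ say, and $a$ acts on each factor as a conjugate of a field automorphism [GLS, §7.1]. Each factor of $P$ has the form $\mathbf S^{F_0^p}$, with $\mathbf S$ simply connected and with fixed point group $\mathbf S^{F_0}$. This holds up to an exceptional multiplier, which is an $s$-group and is trivial for $s\ge5$ [GLS, §6.1].

**Proposition 9.3.** *For such a triple, $d(\vartheta)_r\equiv1\pmod p$ for $r\ne s$, and $d(\vartheta)_s\equiv\pm1\pmod p$. The class $\Delta-\beta(d(\vartheta))$ vanishes at $\infty$ and at all primes other than $s$. We have $4\Delta=0$, and $2\Delta=0$ unless $s=5$ and $\Sigma$ is of type $E_8$.*

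*Proof.* Let $r\ne s$. If $r=p$ or $r\equiv1\pmod p$, then $d(\vartheta)_r\equiv1$, and $\Delta$ vanishes at $r$ by Lemma 6.1.

For any other $r$, we have $(q^p-1)_r=(q-1)_r$ for all integers $q>1$. The $s'$-part of $|\mathbf S^{F_0}|$ is a product of factors $(q^i-1)^{\pm1}$, and that of $|\mathbf S^{F_0^p}|$ arises by substituting $q^p$ for $q$. Hence $r\nmid|P:P_0|$. By the theorem of Hartley–Turull and Geck [G], $d(\vartheta)$ is an integer. So is $|P:P_0|/d(\vartheta)$, by Proposition 6.2. Both integers are thus prime to $r$, and that proposition shows that $\Delta$ vanishes at $r$.

The congruence for $d(\vartheta)_s$ now follows from (G1), and the assertion at $\infty$ follows from Lemma 6.1.

It remains to bound the order of $\Delta=[\Theta]$ at $s$. The general bounds in Section 2 give 2 for $s\le3$, and 4 for $s=5$. So assume that $s\ge5$, and that $\Sigma$ is not of type $E_8$ if $s=5$. Then $P\times P_0$ is a group $\Gamma$ as in Lemma 9.1.

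Let $k$ arise from a completion of $k_X$ above $s$ by adjoining $\sqrt{s^*}$. We must show that $\Delta$ splits over $k$. Let $\ell$ be a prime divisor of $s-1$. The elements of $X$ that send $\vartheta$ to a Galois conjugate over $k$ form a group mapping onto $\operatorname{Gal}(k(\vartheta)/k)$. Let $Y$ be a Sylow $\ell$-subgroup of this group. Then $kk_Y$ has degree prime to $\ell$ over $k$.

By (7.2) and Lemma 9.2 applied to $N_Y=\Gamma\rtimes Y$, the class $\Delta$ has order prime to $\ell$ over $kk_Y$, and hence over $k$. As its order over $k$ divides $s-1$, it is trivial. ∎

*Proof of Theorem 5.1.* Apply Proposition 7.2 with $M=1$. By Propositions 8.1, 8.3 and 9.3, every prime part of every $d(\vartheta_i)$ is $\pm1$ modulo $p$. This gives (1), and also $\beta(d(\chi))=\sum_i\beta(d(\vartheta_i))$.

For types I and II we have $\Delta(P_i,X_i,\vartheta_i)=\beta(d(\vartheta_i))$. For type III the prime $s$ is critical, so (2) and (3) follow from Proposition 9.3. ∎
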